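\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Expanding attractors, tiling spaces and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which expanding attractors, of any dimension and codimension, are homeomorphic to spaces of aperiodic tilings. Maps from a $d$-dimensional expanding attractor to closed $d$-manifolds have a degree, and we prove that every map of non-zero degree to a torus, or to any flat manifold, is homotopic to the projection of a Cantor fibre bundle. In dimension two this decides exactly when Williams' bundle conjecture holds. We deduce that an attractor is a tiling space if and only if it has a map of non-zero degree to the $d$-torus and has no periods. We also give a necessary and sufficient condition on first cohomology for the dynamics to be affine, in which case the tiling can be taken to be self-affine.
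\end{abstract}

\maketitle

\section{Introduction}

This paper determines which \emph{expanding attractors} are spaces of \emph{aperiodic tilings}, with no restriction on dimension or codimension.

An expanding attractor is a hyperbolic attractor whose topological dimension $d$ equals the dimension of its unstable manifolds. Locally it is the product of a $d$-disc and a Cantor set. Williams \cite{W} conjectured that these local products always fit together to form a fibre bundle over a manifold. Farrell and Jones \cite{FJ} found a counterexample in dimension two; see \cite[\S1]{SW} for the history. This leaves the problem of recognising the attractors for which the conjecture is true.

The space $\Omega_P$ of an aperiodic, repetitive tiling $P$ of $\R^d$ has the same local structure, and Sadun and Williams \cite{SW} proved that it is always a Cantor bundle over the torus $\TT^d$. Anderson and Putnam \cite{AP} showed that substitution tilings give examples of expanding attractors. In the other direction, an orientable expanding attractor of dimension one is a solenoid or a substitution tiling space \cite{BD}. Clark and Hunton \cite{CH}, building on work of Plykin \cite{P}, proved that every orientable expanding attractor of codimension one is a tiling space. They also observed that this fails in codimension two.

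Our aim is to find the exact condition that replaces these dimensional hypotheses. It turns out to be a condition on cup products. The approach is to use the dynamics to straighten $d$ classes in first cohomology into continuous functions on the unstable manifolds, and then to prove that these functions are coordinates. They need not be differentiable, so the proof uses degree theory in place of the inverse function theorem.

\subsection{Our main results}

Throughout, $A$ is a connected expanding attractor of dimension $d$ for a map $f$, and cohomology is \v Cech cohomology. If $A$ is orientable, it carries the Ruelle--Sullivan fundamental class $C\colon H^d(A;\R)\to\R$, which up to scale depends only on the topological space $A$. It therefore makes sense to say that a map from $A$ to a closed $d$-manifold has \emph{non-zero degree}. Definition \ref{degree} extends this to the non-orientable case. Every Cantor bundle projection has non-zero degree, and our first result is a converse.

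\begin{theorem}\label{thm1}
Let $p\colon A\to B$ be a map of non-zero degree to a closed smooth $d$-manifold. Then $\pi_1(B)$ is virtually nilpotent. If $B$ is flat, in particular if $B=\TT^d$, then $p$ is homotopic to the projection of a Cantor fibre bundle.
\end{theorem}

Thus $A$ is a Cantor bundle over $\TT^d$ if and only if it is orientable and
\begin{equation}\label{cup}
C(a_1\cup\dots\cup a_d)\neq0\quad\text{for some }a_1,\dots,a_d\in H^1(A;\R).
\end{equation}
When $A$ is presented as the inverse limit of a self-map of a branched manifold $K$, this is a finite calculation in the cohomology ring of $K$. In the dimension of the Farrell--Jones example we obtain a full answer to Williams' question.

\begin{cor}\label{cor2}
A two-dimensional expanding attractor is a Cantor bundle over a manifold if and only if it has a map of non-zero degree to a closed aspherical surface.
\end{cor}

The dyadic solenoid satisfies \eqref{cup} but is not a tiling space. To describe the difference, call a homeomorphism $\phi\neq\mathrm{id}$ of $A$ a \emph{period} if $f^n\phi f^{-n}\to\mathrm{id}$ uniformly as $n\to+\infty$. In the solenoid, translation by a non-zero element of the Cantor fibre is a period.

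\begin{theorem}\label{thm3}
An expanding attractor is homeomorphic to the space of an aperiodic, repetitive tiling if and only if it is orientable, satisfies \eqref{cup} and has no periods. The last condition follows from the other two if $H^1(A;\Z)$ is finitely generated, for example if $A$ has the shape of a finite polyhedron.
\end{theorem}

The classes in \eqref{cup} may also be supplied by the ambient manifold. This gives a counterpart of the theorem of \cite{CH} in every codimension.

\begin{cor}\label{cor4}
Let $A$ be an orientable expanding attractor of a diffeomorphism of a closed manifold $M$. If \eqref{cup} holds for classes restricted from $M$, then $A$ is homeomorphic to a tiling space. In particular this is so if $M$ is a torus of any dimension and the fundamental class of $A$ is non-zero in $H_d(M;\R)$.
\end{cor}

Our last result concerns the dynamics. Say that $f$ is \emph{affine} on $A$ if the unstable manifolds are the orbits of a continuous free action of $\R^d$, commuting with stable holonomy, for which $f(z+v)=f(z)+Lv$ with $L$ linear.

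\begin{theorem}\label{thm5}
Suppose $A$ is orientable and satisfies \eqref{cup}. Then $f$ is affine on $A$ if and only if the classes in \eqref{cup} can be chosen to span an $f^*$-invariant subspace. This is always possible if $f^*$ is semisimple on $H^1(A;\R)$. If $f$ is affine and $A$ has no periods, then $A$ is homeomorphic to the space of a self-affine tiling.
\end{theorem}

This is an analogue of Shub's linearisation of expanding maps of tori \cite{Sh}. Unlike that theorem, and the rigidity theorem of Kwapisz \cite{Kw} for self-affine tiling spaces, it does not begin with a given flat structure. Example \ref{jordan} shows that a Jordan block in $H^1$ can obstruct linearisation.

Two questions remain open here. Nilmanifolds occur as bases of attractors, through their expanding maps, and we do not prove the second part of Theorem \ref{thm1} for them. This is why Corollary \ref{cor2} is confined to dimension two. Nor do we decide whether an attractor that is a tiling space is always homeomorphic to a self-affine one.

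The paper is organised as follows. Section 2 recalls what we need about attractors, their fundamental classes and tilings. Section 3 contains the main step, the construction of coordinates on the unstable manifolds. In Section 4 we prove Theorem \ref{thm1} and Corollary \ref{cor2}. In Section 5 we prove the results on tiling spaces and give examples.

\section{Attractors and tiling spaces}

\subsection{Expanding attractors}

Let $N$ be a compact smooth manifold with boundary and $f\colon N\to\operatorname{int}N$ a $C^\infty$ embedding. We call $A=\bigcap_{n\geqslant0}f^n(N)$ an \emph{expanding attractor} of dimension $d\geqslant1$ if it is connected and hyperbolic, has dense periodic points, and both $\dim A$ and the rank of the unstable bundle $E^u$ equal $d$. By structural stability, an expanding attractor of a $C^1$ diffeomorphism is topologically conjugate to one of these, so our results apply to it too.

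We use the following standard facts \cite{Bo,W}. The map $f|_A$ is mixing. The unstable manifolds, which we call \emph{leaves}, are smooth copies of $\R^d$. They are the path components of $A$, and each is dense. Every stable set $W^s(z)\subset A$ meets every non-empty open subset of every leaf. The local stable sets
$$W^s_\epsilon(z)=\{z'\in A\mid \dist(f^jz,f^jz')\leqslant\epsilon\text{ for all }j\geqslant0\}$$
are totally disconnected. The space $A$ is covered by \emph{flow boxes} $S\times D$, where $S$ is a compact open subset of a stable set and $D$ is an open disc. The slices $S\times\{y\}$ lie in local stable sets, and the \emph{plaques} $\{s\}\times D$ lie in leaves.

We fix a small $\epsilon$, a Riemannian metric and $\theta<1$ such that $f$ contracts local stable sets, and $f^{-1}$ contracts leaves, by the factor $\theta$. Distances and balls $B(x,r)$ in a leaf refer to its intrinsic metric. Write $z\sim_nz'$ if $f^nz'\in W^s_\epsilon(f^nz)$. A \emph{stable holonomy} is a continuous map $\phi$ from an open subset of a leaf to a leaf such that, near each point, $\phi(z)\sim_nz$ for some fixed $n$. Any two points of a stable set are related by a stable holonomy, and conjugation by $f$ preserves stable holonomies.

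Since $H^*(A;\R)$ is the direct limit of $H^*(N;\R)$ under $f^*$, it is finite dimensional. Its classes are represented by closed forms defined near $A$.

\begin{lemma}\label{covers}
A connected finite cover of $A$ is an expanding attractor for a lift of an iterate of $f$. If the cover is regular, the lift may be taken to commute with the deck group.
\end{lemma}

\begin{proof}
After replacing $N$ by some $f^m(N)$, the cover extends over $N$. There are finitely many covers of $N$ of a given degree, so two of its pull-backs under iterates of $f$ are isomorphic. Hence an iterate of $f$ lifts over $A$, and therefore over some $f^m(N)$. The lift is hyperbolic and has dense periodic points. It normalises the finite deck group, so a further iterate centralises that group.
\end{proof}

\subsection{The fundamental class and degree}

Put $\lambda=\exp h_{\rm top}(f|_A)>1$.

\begin{theorem}[\cite{RS,BM}]\label{measures}
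\begin{enumerate}
\item The leaves carry Radon measures $\mu$ with $\mu(fE)=\lambda\mu(E)$. For each $r>0$, the numbers $\mu(B(x,r))$, $x\in A$, are bounded above and bounded away from zero.
\item Up to scale, the lamination of $A$ by leaves has exactly one invariant transverse measure. The transverse measure of $fS$ is $\lambda^{-1}$ times that of $S$.
\end{enumerate}
\end{theorem}

We call $A$ \emph{orientable} if $E^u$ is. In that case we fix an orientation and, replacing $f$ by $f^2$ if necessary, assume that $f$ preserves it. Integrating a $d$-form $\omega$ over plaques, and then against the transverse measure, gives a number $C(\omega)$. We normalise $C$ to equal $1$ on the Riemannian volume form of the leaves. Then $C$ vanishes on exact forms, and
$$C(f^*\omega)=\lambda C(\omega).$$
Conversely, suppose that a finite positive measure on $A$, regarded as a current tangent to the oriented leaves, vanishes on leafwise exact forms. Then it comes from an invariant transverse measure \cite{Su,MS}, and so it is a multiple of $C$.

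The induced functional on $H^d(A;\R)$ is topological. Indeed each flow box $S\times D$ defines a class, these classes span $H^d(A;\R)$, and $C$ assigns to this class the transverse measure of $S$. So every homeomorphism of $A$ preserves $C$ up to a scalar, and $C$ can be computed with leafwise forms in any leafwise smooth structure.

\begin{definition}\label{degree}
Let $B$ be a closed connected $d$-manifold. Let $\hat B$ be $B$ if $B$ is orientable, and its orientation cover otherwise. Given $p\colon A\to B$, let $\hat p\colon\hat A\to\hat B$ be a component of the pull-back. Then $p$ has \emph{non-zero degree} if $\hat A$ is orientable and its fundamental class does not vanish on $\hat p^*H^d(\hat B;\R)$.
\end{definition}

The group $H^1(A;\Z)=[A,S^1]$ spans $H^1(A;\R)$. So $A$ has a map of non-zero degree to $\TT^d$ exactly when it is orientable and \eqref{cup} holds.

\begin{lemma}\label{necessary}
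If $p\colon A\to B$ is a Cantor bundle over a manifold, then $B$ is a closed aspherical $d$-manifold and $p$ has non-zero degree.
\end{lemma}

\begin{proof}
The leaves, being path components, are covering spaces of $B$. So $B$ is aspherical, and an orientation of $\hat B$ orients $\hat A$. The generator of $H^d(\hat B;\R)$ pulls back to the class of the product of a fibre and a disc, and the fibre has positive transverse measure.
\end{proof}

\subsection{Equidistribution}

Assume $A$ is oriented. From now on $c$ and $k$ denote constants that are independent of $n\geqslant1$ and may change from line to line. For a leaf $W$ and $\psi\in C_c^\infty(W)$, put
$$T_n^\psi(\omega)=\lambda^{-n}\int_W\psi\,f^{n*}\omega,\qquad M_n(\psi)=\lambda^{-n}\int_{f^nW}\psi\circ f^{-n}\,d\vol.$$
Suppose $\psi\geqslant0$. The oscillation of $\psi\circ f^{-n}$ on unit balls is $O(\theta^n)$. Integrate $\psi(f^{-n}x)$ over $\{(x,y)\mid\dist(x,y)<1\}$ against $d\vol(x)\,d\mu(y)$, in both orders. Theorem \ref{measures}(1) then gives
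\begin{equation}\label{compare}
c^{-1}\int\psi\,d\mu\leqslant\liminf M_n(\psi)\leqslant\limsup M_n(\psi)\leqslant c\int\psi\,d\mu.
\end{equation}
The singular values of $Df^n|_{E^u}$ are all at least $\theta^{-n}$. Thus, for a $(d-1)$-form $\eta$ and a compact set $K\subset W$,
\begin{equation}\label{minor}
|f^{n*}\eta|\leqslant\theta^n\|\eta\|_\infty\Jac f^n\ \text{ along leaves},\qquad\int_K\Jac f^n\,d\vol\leqslant c\lambda^n.
\end{equation}
By Stokes' theorem, if $\psi$ is supported in $K$ then
\begin{equation}\label{stokes}
|T_n^\psi(d\eta)|\leqslant c\,\theta^n\|\psi\|_{C^1}\|\eta\|_\infty.
\end{equation}

\begin{lemma}\label{equi}
The limit $\int\psi\,d\sigma=\lim M_n(\psi)$ exists and defines measures $\sigma$ on the leaves, with $c^{-1}\mu\leqslant\sigma\leqslant c\mu$ and $\sigma(fE)=\lambda\sigma(E)$. There is $\kappa<1$ such that, for each closed $d$-form $\omega$ near $A$ and each compact $K\subset W$,
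$$\Big|T_n^\psi(\omega)-C(\omega)\int\psi\,d\sigma\Big|\leqslant c\,\kappa^n\|\psi\|_{C^1}\quad\text{whenever }\supp\psi\subset K.$$
\end{lemma}

\begin{proof}
Choose closed forms representing a basis of $H^d(A;\R)$, and let $t_n\in H^d(A;\R)^*$ record the values of $T_n^\psi$ on them. By \eqref{stokes} it suffices to treat these forms. The sequence $t_n$ is $O(\|\psi\|_\infty)$, and
$$t_{n+1}=Qt_n+O(\theta^n\|\psi\|_{C^1}),$$
where $Q$ is the transpose of $\lambda^{-1}f^*$. Note that $QC=C$.

Decompose $t_n$ according as the eigenvalues of $Q$ have modulus less than, equal to or greater than $1$. The first component decays exponentially. So does the third, as one sees by solving the recursion backwards and using boundedness. If $t_n^0$ is the second component, then $Q^{-n}t^0_n$ converges to a vector $t$ that is linear in $\psi$. Altogether,
$$t_n=Q^nt+O(\kappa^n\|\psi\|_{C^1}).$$

Now let $\psi\geqslant0$. By \eqref{stokes}, every weak limit of the currents $T_n^\psi$ vanishes on leafwise exact forms, and so is a multiple of $C$. Hence $t_n-M_n(\psi)C\to0$, and $Q^nt$ tends to zero modulo $\R C$. Since only eigenvalues of modulus $1$ are involved, $t\in\R C$. Thus $M_n(\psi)$ converges and $t=(\lim M_n(\psi))\,C$. The remaining assertions follow from linearity, \eqref{compare} and the identity $M_n(\psi\circ f^{-1})=\lambda M_{n+1}(\psi)$.
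\end{proof}

\subsection{Tiling spaces}

Our tilings have polyhedral, possibly labelled, tiles meeting face to face, with finitely many tiles up to translation. The space $\Omega_P$ is the closure of the set of translates of $P$, two tilings being close when they agree on a large ball after a small translation. The tiling $P$ is aperiodic and repetitive exactly when $\R^d$ acts freely and minimally on $\Omega_P$.

A repetitive tiling $P$ is \emph{pseudo-self-affine} if there is an expanding linear map $L$ such that the pattern of $P$ near each point is determined by the pattern of $LP$ in a ball of fixed radius about that point. Solomyak \cite{So2} proved that such a tiling is mutually locally derivable with a self-affine tiling, whose tiles may have fractal boundaries. The two tiling spaces are then homeomorphic.

\section{Coordinates on the unstable manifolds}\label{coords}

Call an action $(z,v)\mapsto z+v$ of $\R^d$ on $A$ \emph{adapted} if it is continuous and free, its orbits are the leaves, and each stable holonomy $\phi$ satisfies $\phi(z+v)=\phi(z)+v$ for $v$ near $0$. In this section we show that \eqref{cup} produces an adapted action.

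\subsection{Straightening cohomology classes}

Write $H=H^1(A;\R)$, and let $F$ be the automorphism $f^*$ of $H$. Let $H_\beta\subset H$ be the real invariant subspace belonging to the eigenvalues of modulus $\beta$. Then
\begin{equation}\label{growth}
\|F^na\|\leqslant c\,(1+|n|)^k\beta^n\|a\|\qquad(a\in H_\beta,\ n\in\Z).
\end{equation}
Choose closed $1$-forms $\alpha_a$ near $A$ that represent the classes $a\in H$ and depend linearly on $a$. There are smooth functions $u_a$ near $A$, also linear in $a$, with $f^*\alpha_a-\alpha_{Fa}=du_a$. For $x,y$ in one leaf, let $I_a(x,y)$ be the integral of $\alpha_a$ along a path in the leaf from $x$ to $y$. The next construction is Franks' \cite{Fr}; it was applied to tiling spaces by Barge and Gambaudo \cite{BG}.

\begin{lemma}\label{cocycle}
For $a\in H_\beta$ with $\beta>1$, the limit
$$h_a(x,y)=\lim_{n\to\infty}I_{F^{-n}a}(f^nx,f^ny)$$
exists and is independent of the choice of forms. It has the following properties.
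\begin{enumerate}
\item $h_a(x,y)=I_a(x,y)+U_a(y)-U_a(x)$, where $U_a$ is continuous on $A$.
\item $h_a(fx,fy)=h_{Fa}(x,y)$.
\item $h_a(\phi x,\phi y)=h_a(x,y)$ for each stable holonomy $\phi$ with connected domain.
\end{enumerate}
\end{lemma}

\begin{proof}
Telescoping gives (1), with $U_a=\sum_{j\geqslant0}u_{F^{-j-1}a}\circ f^j$. This series converges uniformly by \eqref{growth}. A different choice of forms changes the $n$th term of the limit by $O(\|F^{-n}a\|)$. Part (2) is immediate.

For (3), let $\gamma$ be a path from $x$ to $y$ in the domain of $\phi$. For large $n$ the paths $f^n\gamma$ and $f^n\phi\gamma$ are uniformly close. The integrals along them of the closed form $\alpha_{F^{-n}a}$ therefore differ by $O(\|F^{-n}a\|)$, which tends to zero.
\end{proof}

If \eqref{cup} holds then, by multilinearity, it holds with each $a_i$ in some $H_{\beta_i}$.

\begin{lemma}\label{weights}
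Suppose $a_i\in H_{\beta_i}$ and $C(a_1\cup\dots\cup a_d)\neq0$. Then $\beta_1\cdots\beta_d=\lambda$, and each $\beta_i>1$.
\end{lemma}

\begin{proof}
We have $C(F^na_1\cup\dots\cup F^na_d)=\lambda^nC(a_1\cup\dots\cup a_d)$ for all $n\in\Z$. With \eqref{growth} this gives the first claim.

For $n>0$, represent the product on the left by $\alpha_{F^na_1}\wedge f^{n*}(\alpha_{a_2}\wedge\dots\wedge\alpha_{a_d})$. By \eqref{minor}, along leaves this form is bounded by $cn^k\beta_1^n\theta^n\Jac f^n$. Since $C(f^{n*}\vol)=\lambda^n$, we obtain $\lambda^n\leqslant cn^k\beta_1^n\theta^n\lambda^n$. So $\beta_1\geqslant\theta^{-1}$, and likewise for each $i$.
\end{proof}

\begin{theorem}\label{action}
Suppose $a_i\in H_{\beta_i}$ and $C(a_1\cup\dots\cup a_d)\neq0$, and put $h=(h_{a_1},\dots,h_{a_d})$. For every $z\in A$, the map $h(z,\cdot)$ is a homeomorphism from the leaf through $z$ onto $\R^d$. The rule $h(z,z+v)=v$ defines an adapted action.
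\end{theorem}

The proof occupies the rest of this section. We do not assume that the $a_i$ span an invariant subspace. Rescaling $a_1$, we may suppose that $C(a_1\cup\dots\cup a_d)=1$. Fix a leaf $W$ and a point $x_0\in W$, and define $g,g_n\colon W\to\R^d$ by
\begin{align*}
g^i(y)&=I_{a_i}(x_0,y)+U_{a_i}(y),\\
g_n^i(y)&=I_{a_i}(x_0,y)+\sum_{j<n}u_{F^{-j-1}a_i}(f^jy).
\end{align*}
Then $h(x,y)=g(y)-g(x)$. The maps $g_n$ are smooth, and
\begin{equation}\label{approx}
dg_n^i=f^{n*}\alpha_{F^{-n}a_i},\qquad\|g^i-g^i_n\|_\infty\leqslant cn^k\beta_i^{-n}.
\end{equation}

\subsection{The Jacobian}

The next proposition says that $g$ has Jacobian $\sigma$ in a weak sense. Estimates of the kind used in its proof are familiar for H\"older maps; compare \cite{Z}.

\begin{prop}\label{jacobian}
\begin{enumerate}
\item If $E\subset\R^d$ is a Lebesgue null Borel set, then $\sigma(g^{-1}E)=0$.
\item Let $U\subset W$ be open and relatively compact, and let $D$ be a connected open subset of $\R^d\setminus g(\partial U)$. Then on $D$ we have
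$$g_*(\sigma|_U)=\deg(g,U,D)\,\Leb,$$
where $\deg$ is the Brouwer degree.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J_n=dg_n^1\wedge\dots\wedge dg_n^d$. Then $J_n=\lambda^{-n}f^{n*}\omega_n$, where
$$\omega_n=\lambda^n\alpha_{F^{-n}a_1}\wedge\dots\wedge\alpha_{F^{-n}a_d}.$$
We have $C(\omega_n)=1$. By Lemma \ref{weights}, $\omega_n$ is a linear combination of finitely many fixed closed forms, with coefficients $O(n^k)$. So, for $\psi$ supported in a compact set $K$, Lemma \ref{equi} and \eqref{minor} give
\begin{equation}\label{Jn}
\Big|\int\psi J_n-\int\psi\,d\sigma\Big|\leqslant cn^k\kappa^n\|\psi\|_{C^1},\qquad\int_K|J_n|\leqslant cn^k.
\end{equation}

We claim that, for $\psi\in C_c^\infty(W)$ and $\varphi\in C^\infty_c(\R^d)$,
\begin{equation}\label{weak}
m_n(\varphi):=\int\psi\,(\varphi\circ g_n)\,J_n\longrightarrow\int\psi\,(\varphi\circ g)\,d\sigma.
\end{equation}
Put $\Theta=\sup_A\|Df\|$, choose $0<s<1$ with $\kappa\Theta^s<1$, and let $j=\lfloor sn\rfloor$. Replacing $\varphi\circ g_n$ by $\varphi\circ g_j$ changes $m_n(\varphi)$ by at most $cn^k(\min\beta_i)^{-j}$, which tends to zero. Moreover $\|\psi\,(\varphi\circ g_j)\|_{C^1}\leqslant cn^k\Theta^j$. Applying \eqref{Jn} to this function proves the claim.

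For (1), put $G_t=(1-t)g_n+tg_{n+1}$. The homotopy formula gives
$$(\varphi\circ g_{n+1})J_{n+1}-(\varphi\circ g_n)J_n=d\zeta,$$
where
$$\zeta=\int_0^1(\varphi\circ G_t)\sum_i(-1)^{i-1}(g^i_{n+1}-g^i_n)\bigwedge_{l\neq i}dG^l_t\;dt.$$
Each $dG_t^l$ is the pull-back by $f^n$ of a form of norm at most $cn^k\beta_l^{-n}$. Hence \eqref{approx} and \eqref{minor} give $|\zeta|\leqslant c\|\varphi\|_\infty n^k\lambda^{-n}\theta^n\Jac f^n$. Integrating by parts,
$$|m_{n+1}(\varphi)-m_n(\varphi)|\leqslant cn^k\theta^n\|\varphi\|_\infty,$$
with $c$ depending on $\psi$ but not on $\varphi$. So the signed measures $m_n$ converge in total variation. Each is absolutely continuous, by the area formula. Their limit is $g_*(\psi\sigma)$ by \eqref{weak}, and (1) follows.

For (2), let $\varphi$ be supported in $D$. For large $n$, the sets $\overline U\cap g_n^{-1}(\supp\varphi)$ lie in a fixed compact subset of $U$, as does $\overline U\cap g^{-1}(\supp\varphi)$. Choose $\psi$ supported in $U$ and equal to $1$ on this subset. By homotopy invariance of the degree, $m_n(\varphi)=\deg(g,U,D)\int\varphi$ for large $n$. Now apply \eqref{weak}.
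\end{proof}

\subsection{Injectivity}

We next show that $g$ has totally disconnected fibres on some open set, and then that it is open there. This follows the pattern of Reshetnyak's theorem on quasiregular maps \cite{Re} and of the theorem of Titus and Young \cite{TY}. The expansion of $f$ takes the place of a bound on distortion.

Write $B_n(x,r)=f^{-n}B(f^nx,r)$. This set lies in $B(x,r\theta^n)$, and for fixed $r$ its measure for $\mu$ or $\sigma$ is comparable to $\lambda^{-n}$. For $y\in B_n(x,2)$, Lemma \ref{cocycle} gives
$$|h_{a_i}(x,y)|=|h_{F^{-n}a_i}(f^nx,f^ny)|\leqslant cn^k\beta_i^{-n}.$$
Thus there are boxes $R_n\subset\R^d$, independent of $x$, with
\begin{equation}\label{box}
g(B_n(x,2))\subset g(x)+R_n,\qquad\Leb(R_n)\leqslant cn^k\lambda^{-n}.
\end{equation}

\begin{prop}\label{injective}
The map $g$ is injective on some non-empty open subset of $W$.
\end{prop}

\begin{proof}
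\emph{Step 1: a region of finite degree.} Choose $r>0$ at which the monotone function $s\mapsto\mu(B(x_0,s))$ has a finite derivative, and let $U=B(x_0,r)$. Take a maximal subset $X\subset\partial U$ whose images under $f^n$ are at mutual distance at least $2$. The sets $B_n(x,1)$, $x\in X$, are disjoint and lie in an annulus of measure $O(\theta^n)$. Hence $\#X\leqslant c\theta^n\lambda^n$. The sets $B_n(x,2)$ cover $\partial U$, so \eqref{box} gives $\Leb(g(\partial U))\leqslant cn^k\theta^n$ for all $n$. Therefore $g(\partial U)$ is null.

Since $\sigma(U)>0$, Proposition \ref{jacobian}(1) provides a point of $U$ whose image is not in $g(\partial U)$. Let $D$ be a ball about this image that misses $g(\partial U)$, and put $U_0=U\cap g^{-1}(D)$. By Proposition \ref{jacobian}(2),
\begin{equation}\label{ell}
g_*(\sigma|_{U_0})=\ell\,\Leb|_D
\end{equation}
for some integer $\ell\geqslant1$.

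\emph{Step 2: the fibres of $g|_{U_0}$ are totally disconnected.} These fibres are compact. Suppose that the fibre over $y$ contains a continuum $K$ with more than one point. Then $f^nK$ is connected and has diameter at least $c^{-1}\theta^{-n}$. For large $n$, it therefore contains at least $c^{-1}\theta^{-n}$ points at mutual distance at least $2$. The corresponding sets $B_n(x,1)$ are disjoint, lie in $U_0$ and are mapped into $y+R_n$. By \eqref{ell},
$$c^{-1}\theta^{-n}\lambda^{-n}\leqslant\ell\,cn^k\lambda^{-n}.$$
This is false for large $n$.

\emph{Step 3: counting preimages.} Let $x_1,\dots,x_j\in U_0$ be distinct points with the same image $y$. By Step 2 they have disjoint open neighbourhoods $V_i$, relatively compact in $U_0$, with $y\notin g(\partial V_i)$. Let $D'\subset D$ be a ball about $y$ that misses every $g(\partial V_i)$. Since $\sigma$ is positive on non-empty open sets, Proposition \ref{jacobian}(2) gives $\deg(g,V_i,D')\geqslant1$. It follows that $g(V_i)\supset D'$ for each $i$, and, by \eqref{ell}, that $j\leqslant\ell$.

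We may therefore choose $y$ so that $j$ is as large as possible. Then every point of $D'$ has exactly one preimage in each $V_i$. So $g$ is injective on $V_1\cap g^{-1}(D')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{action}]
Let $z\in A$. The stable set of $z$ meets the open set given by Proposition \ref{injective}. By Lemma \ref{cocycle}(3), $h(z,\cdot)$ is injective on a neighbourhood of $z$ in its leaf. By invariance of domain, it maps this neighbourhood homeomorphically onto an open set $O\subset\R^d$. Applying Lemma \ref{cocycle}(3) again, we obtain a flow box $S\times O$ about $z$ in which
\begin{equation}\label{chart}
h\big((s,w),(s,w')\big)=w'-w.
\end{equation}

By compactness there is $\delta>0$ such that, for every $z\in A$, the map $h(z,\cdot)$ takes a neighbourhood of $z$ in its leaf homeomorphically onto the ball of radius $\delta$ about $0$. It follows that, on any leaf, $h(z,\cdot)$ evenly covers every ball of radius $\delta/2$ that meets its image. So it is a covering map onto $\R^d$, and hence a homeomorphism.

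The identity $h(x,y)+h(y,z)=h(x,z)$ shows that $z+v$ is a free action with the leaves as its orbits. It is continuous by \eqref{chart} and adapted by Lemma \ref{cocycle}(3).
\end{proof}

\section{Attractors as fibre bundles}

\subsection{Averaging}

Suppose $A$ has an adapted action. An invariant probability measure is locally the product of Lebesgue measure and an invariant transverse measure. By Theorem \ref{measures}(2) there is exactly one, which we call $\nu$.

For a map $p$ from $A$ to a torus, let $\Delta_p(z,v)$ be the displacement of a lift of $p$ along the path from $z$ to $z+v$. Put
$$\tau(p)v=\int\Delta_p(z,v)\,d\nu(z).$$
This is linear in $v$ and depends only on the homotopy class of $p$. Applied to maps to the circle, it defines a linear map $\tau\colon H\to(\R^d)^*$. The next lemma is a version of known facts about the Ruelle--Sullivan map; see \cite{KP,JS}.

\begin{lemma}\label{average}
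A map $p\colon A\to\TT^d$ is homotopic to maps whose derivatives along orbits are uniformly as close as we wish to $\tau(p)$. There is a constant $c_0\neq0$ such that
\begin{equation}\label{det}
C(b_1\cup\dots\cup b_d)=c_0\det(\tau b_1,\dots,\tau b_d)\qquad(b_1,\dots,b_d\in H).
\end{equation}
\end{lemma}

\begin{proof}
For a compactly supported probability density $\rho$ on $\R^d$, put
$$p_\rho(z)=p(z)+\int\Delta_p(z,v)\rho(v)\,dv.$$
This map is homotopic to $p$ by a straight line homotopy. If $\rho$ is smooth, then $p_\rho$ is smooth along orbits, and its derivative is continuous on $A$ with mean $\tau(p)$. Average a second time, over a large ball. The derivative is replaced by its average over the ball, which by unique ergodicity tends uniformly to $\tau(p)$.

The value of $C$ on the pull-back of the volume class of $\TT^d$ is a fixed non-zero multiple of the $\nu$-integral of the determinant of the derivative. Passing to the limit proves \eqref{det} for integral classes, and hence for all classes.
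\end{proof}

When \eqref{cup} holds, $\tau$ is therefore onto, and
\begin{equation}\label{kernel}
\ker\tau=\{b\in H\mid C(b\cup b_2\cup\dots\cup b_d)=0\text{ for all }b_2,\dots,b_d\in H\}.
\end{equation}
So $\ker\tau$ has codimension $d$ and is invariant under every homeomorphism of $A$. A basis of any complement satisfies \eqref{cup}.

\subsection{Flat bases}

\begin{prop}\label{flat}
A map $p\colon A\to B$ of non-zero degree to a closed flat $d$-manifold is homotopic to a Cantor bundle projection.
\end{prop}

\begin{proof}
By Bieberbach's theorem, $B$ is the quotient of a flat torus $T$ by a finite group of affine maps acting freely. Let $\tilde p\colon\tilde A\to T$ be a component of the pull-back of $p$, and let $\Phi$ be the deck group of $\tilde A\to A$. By Lemma \ref{covers}, $\tilde A$ is an expanding attractor for a map commuting with $\Phi$. It is orientable, and $\tilde p$ has non-zero degree. Theorem \ref{action} and \eqref{kernel} thus apply to $\tilde A$.

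In each subspace $H_\beta$ of $H^1(\tilde A;\R)$, choose a $\Phi$-invariant complement to $H_\beta\cap\ker\tau$. Bases of these complements together give $d$ classes to which Theorem \ref{action} applies. We use the resulting action from now on. The functions $h_a$ do not depend on the choice of forms, so $h_a(\gamma x,\gamma y)=h_{\gamma^*a}(x,y)$ for $\gamma\in\Phi$. Hence
$$\gamma(z+v)=\gamma z+r(\gamma)v$$
for a linear representation $r$ of $\Phi$.

By \eqref{det}, $\tau(\tilde p)$ is invertible. Carry out the averaging of Lemma \ref{average} with $r$-invariant densities and balls. Since $\Phi$ acts affinely on $T$, the homotopy is equivariant. It descends to a homotopy from $p$ to a map $p'\colon A\to B$ that is a local diffeomorphism along the leaves, for the smooth structure given by the action.

The inverse function theorem applies uniformly to the plaques of finitely many flow boxes. So, for a small ball $D$ about $b\in B$, lifting along leaves gives a homeomorphism $p'^{-1}(b)\times D\to p'^{-1}(D)$. The fibre is compact and totally disconnected. It has no isolated points, because the leaves are dense and non-compact.
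\end{proof}

\subsection{Restrictions on the base}

The following proof uses the isoperimetric argument of Coulhon and Saloff-Coste \cite{CS}.

\begin{prop}\label{nilpotent}
If $p\colon A\to B$ has non-zero degree and $B$ is a closed smooth $d$-manifold, then $\pi=\pi_1(B)$ is virtually nilpotent.
\end{prop}

\begin{proof}
We may assume that $A$ and $B$ are oriented and that $p$ is the restriction of a smooth map. Let $\omega$ be a volume form on $B$. Choose a compactly supported $d$-form $\chi$ on the universal cover $\tilde B$ whose translates $\gamma\chi$, $\gamma\in\pi$, sum to the lift of $\omega$. Fix a leaf $W$ and a non-zero function $\psi\geqslant0$ in $C^\infty_c(W)$. Let $P_n\colon f^nW\to\tilde B$ lift $p$, and define
$$w_n(\gamma)=\int_{f^nW}(\psi\circ f^{-n})\,P_n^*(\gamma\chi)\qquad(\gamma\in\pi).$$

The sum of these numbers is $\lambda^nT_n^\psi(p^*\omega)$. By Lemma \ref{equi}, $\|w_n\|_1\geqslant c^{-1}\lambda^n$ for large $n$. The maps $P_n$ are uniformly Lipschitz, and $f^n(\supp\psi)$ is covered by $O(\lambda^n)$ unit balls. So $\#\supp w_n\leqslant c\lambda^n$.

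For $s$ in a finite generating set of $\pi$, the form $s\chi-\chi$ has integral zero, and so is the differential of a compactly supported form. Stokes' theorem gives
$$\|w_n(\cdot\,s)-w_n\|_1\leqslant c\int|d(\psi\circ f^{-n})|\,d\vol\leqslant c\theta^n\lambda^n.$$
Hence $\|w_n(\cdot\,\gamma)-w_n\|_1\leqslant cr\theta^n\lambda^n$ whenever $\gamma$ has word length at most $r$.

If the ball of radius $r$ in $\pi$ has at least $2\,\#\supp w_n$ elements, then the average of $\|w_n(\cdot\,\gamma)-w_n\|_1$ over this ball is at least $\frac12\|w_n\|_1$. This forces $r\geqslant c^{-1}\theta^{-n}$. Balls of smaller radius thus have $O(\lambda^n)$ elements. So $\pi$ has polynomial growth, and Gromov's theorem \cite{G} applies.
\end{proof}

Propositions \ref{flat} and \ref{nilpotent} prove Theorem \ref{thm1}. A closed aspherical surface with virtually nilpotent fundamental group is a torus or a Klein bottle, and both are flat. Together with Lemma \ref{necessary}, this proves Corollary \ref{cor2}.

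\section{Realising attractors as tiling spaces}

Until the proof of Theorem \ref{thm3}, we assume that $A$ satisfies \eqref{cup} and has the action given by Theorem \ref{action}. Iterating \eqref{chart} gives the following property. For all $R,\epsilon'>0$ there is $\delta>0$ such that
\begin{equation}\label{star}
z'\in W^s_\delta(z)\text{ and }|t|\leqslant R\quad\Longrightarrow\quad z'+t\in W^s_{\epsilon'}(z+t).
\end{equation}

\subsection{Periods}

Consider the subgroup
$$\Pi=\{v\in\R^d\mid z+v\in W^s(z)\text{ for all }z\in A\}.$$

\begin{lemma}\label{Pi}
Translation by a non-zero element of $\Pi$ is a period. There is an automorphism $\Lambda$ of $\Pi$ with $f(z+v)=f(z)+\Lambda v$, and $\Lambda^{-n}v\to0$, for all $v\in\Pi$.
\end{lemma}

\begin{proof}
Let $v\in\Pi$ and $z_0\in A$. The stable holonomy taking $z_0$ to $z_0+v$ commutes with translations. So $z+v\sim_mz$, for some fixed $m$, when $z$ is near $z_0$ in its leaf. By \eqref{star} the same holds, with a larger $m$, on a neighbourhood of $z_0$ in $A$. By compactness one value of $m$ serves for all $z$. This proves the first assertion.

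It also shows that translation by $v$ is a stable holonomy on each leaf. Its conjugates by $f^{\pm1}$ are then stable holonomies from each leaf to itself, and so are translations of each leaf. The translation vector depends continuously on the point. Since leaves are dense, it is constant. This defines $\Lambda^{\pm1}v$. Finally, $\Lambda^{-n}v\to0$ because $f^{-1}$ contracts leaves.
\end{proof}

\begin{prop}\label{fg}
Suppose $H^1(A;\Z)$ has a finitely generated subgroup $G$ with $FG=G$, and that \eqref{cup} holds for classes in $G$. Then $\Pi=0$.
\end{prop}

\begin{proof}
By Proposition \ref{jacobian}(2), Lebesgue measure on the orbits is a constant multiple of $\sigma$. The map $f$ scales $\sigma$ by $\lambda$ and the transverse measure by $\lambda^{-1}$, so it preserves $\nu$. For $v\in\Pi$ it follows that
\begin{equation}\label{natural}
\tau(Fa)v=\tau(a)\Lambda v.
\end{equation}

Using flow boxes, one can construct arbitrarily fine partitions of unity whose members are constant on sufficiently small local stable sets. Each $a\in H^1(A;\Z)$ is therefore represented by a map $p\colon A\to\R/\Z$ that is constant on such sets. For large $n$, Lemma \ref{Pi} gives $p(z+\Lambda^nv)=p(z)$ for all $z$. The continuous function $\Delta_p(\cdot,\Lambda^nv)$ is then an integer constant, and so $\tau(a)\Lambda^nv\in\Z$.

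Since $G$ is finitely generated, there is one $n$ for which this holds for all $a\in G$. By \eqref{natural} and $FG=G$, it then holds for all $n\in\Z$. As $n\to-\infty$ these integers tend to zero. So, for some $n$, they vanish on a generating set of $G$. But $\tau(G)$ spans $(\R^d)^*$ by \eqref{det}. Hence $\Lambda^nv=0$, and $v=0$.
\end{proof}

\subsection{Constructing the tiling}

The next lemma is a form of recognisability. Its pigeonhole argument goes back to Moss\'e \cite{Mo} and Solomyak \cite{So1}, but here $f$ need not be affine.

\begin{lemma}\label{recognise}
Suppose $\Pi=0$. If $x+t\sim_0y+t$ for all $t\in\R^d$, then $x=y$.
\end{lemma}

\begin{proof}
Put $x_n=f^{-n}x$ and $y_n=f^{-n}y$ for $n\geqslant0$. The map $x+t\mapsto y+t$ is a stable holonomy. Its conjugate by $f^{-n}$ is also one, and so commutes with translations. Thus
$$x_n+t\sim_ny_n+t\quad\text{for all }t.$$

Take $\delta$ from \eqref{star} for radius $1$ and $\epsilon'=\epsilon$. By minimality and the local product structure, there is $R$ such that, for all $z,z'\in A$, we have $z\in W^s_\delta(z'+t)$ for some $|t|\leqslant R$.

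By compactness we can choose $n<m$, with $m-n$ as large as we wish, such that $(x_m,y_m)$ is as close as we wish to $(x_n,y_n)$. By \eqref{star} there are then vectors $u,u'$ of length at most $\frac12$ with
$$x_m+t\sim_0x_n+u+t,\qquad y_m+t\sim_0y_n+u'+t\qquad(|t|\leqslant R).$$
Hence, for $|t|\leqslant R$, the points
$$x_n+u+t,\quad x_m+t,\quad y_m+t,\quad y_n+u'+t,\quad x_n+u'+t$$
all lie in one stable set.

Given $z\in A$, choose $|t|\leqslant R$ with $z\in W^s_\delta(x_n+u+t)$. Then $z+(u'-u)$ lies in the stable set of $x_n+u'+t$, which is that of $z$. So $u'-u\in\Pi$, and $u=u'$. We now have
$$x_m\sim_0x_n+u\sim_ny_n+u\sim_0y_m.$$
Applying $f^m$ gives $\dist(x,y)\leqslant3\theta^{m-n}\epsilon$. Since $m-n$ is arbitrarily large, $x=y$.
\end{proof}

\begin{prop}\label{tiling}
If $\Pi=0$, there is a homeomorphism $z\mapsto P(z)$ from $A$ onto the space of an aperiodic, repetitive tiling, with $P(z+v)=P(z)-v$. For each $R$ there is $\delta$ such that $P(z)$ and $P(z')$ agree on the ball of radius $R$ about $0$ whenever $z'\in W^s_\delta(z)$. Conversely, for each $\delta$, agreement on a sufficiently large ball about $0$ implies that $z'\in W^s_\delta(z)$.
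\end{prop}

\begin{proof}
Cover $A$ by finitely many flow boxes $S_i+O_i$, where $S_i$ is compact and open in a stable set and $O_i\subset\R^d$ is a small ball about $0$. Choose them so small that any two points of a slice $S_i+v$, $v\in O_i$, are related by $\sim_0$. For $z\in A$, consider the sets
$$X_i(z)=\{v\in\R^d\mid z+v\in S_i\}.$$
Each is uniformly discrete, and their union is relatively dense. By \eqref{star}, their intersections with a given ball are locally constant as $z$ moves in a stable set. By compactness, they form only finitely many patterns of each size up to translation. Let $P(z)$ be the Voronoi tiling of their union, with each cell labelled by the position of its centre in the cell and by the set of $i$ for which that centre lies in $X_i(z)$.

The map $P$ is continuous and equivariant. If $P(z)=P(z')$ then, for each $t$, the points $z+t$ and $z'+t$ lie in a common slice. Lemma \ref{recognise} gives $z=z'$. So $P$ is a homeomorphism onto its image, on which translations act freely and minimally.

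Finally, suppose $P(z)$ and $P(z')$ agree on a large ball about $0$. Then $z$ and $z'$ lie in a common slice, and they are close because $P^{-1}$ is uniformly continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} and Corollary \ref{cor4}]
Suppose $A$ is orientable and satisfies \eqref{cup}. If it has no periods, then $\Pi=0$ by Lemma \ref{Pi}. If $H^1(A;\Z)$ is finitely generated, then $\Pi=0$ by Proposition \ref{fg} with $G=H^1(A;\Z)$. In the situation of Corollary \ref{cor4}, take $G$ to be the image of $H^1(M;\Z)$. In each case Proposition \ref{tiling} shows that $A$ is a tiling space. The last assertion of the corollary holds because the cohomology of a torus is generated in degree one.

Conversely, suppose $A$ is homeomorphic to a tiling space $\Omega$. By \cite{SW} it is a Cantor bundle over $\TT^d$. So it is orientable and satisfies \eqref{cup}, by Lemma \ref{necessary}. It remains to exclude periods.

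We claim that a homeomorphism $\psi$ of $\Omega$ that is sufficiently close to the identity moves each tiling by a small translation. Fix $T\in\Omega$. Since $\psi$ preserves path components, $\psi(T-t)$ is a translate of $\psi(T)$ by a vector depending continuously on $t$. After a further small translation it agrees with $T-t$ near the origin. So $T$ agrees near the point $t$ with $\psi(T)+w(t)$, where $w$ is continuous and $w(0)$ is small. Each $w(t)$ carries a tile of $\psi(T)$ to a tile of $T$, so $w$ takes only countably many values. It is therefore constant, and $T=\psi(T)+w(0)$, as claimed.

Now suppose $f^n\phi f^{-n}\to\mathrm{id}$ uniformly, and let $z\in A$. By the claim, for all large $n$ the points $f^nz$ and $f^n\phi(z)$ lie in one leaf, at bounded distance in that leaf. Since $f$ expands leaves, $\phi(z)=z$.
\end{proof}

\subsection{Self-affine tilings}

\begin{proof}[Proof of Theorem \ref{thm5}]
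Here we keep the original $f$, even if it reverses orientation. Passing to $f^2$ changes neither the decomposition of $H$ nor the functions $h_a$.

Suppose $V\subset H$ is an $F$-invariant subspace spanned by classes satisfying \eqref{cup}. It has dimension $d$ and is the sum of its intersections with the $H_\beta$. So it has a basis to which Theorem \ref{action} applies. By Lemma \ref{cocycle}(2), $h(fx,fy)=Lh(x,y)$, where $L$ is the transpose of the matrix of $F|_V$. Thus $f(z+v)=f(z)+Lv$. If $F$ is semisimple, we may take for $V$ an invariant complement to the invariant subspace \eqref{kernel}.

Conversely, suppose $f$ is affine for some adapted action. The coordinates that the action defines on overlapping flow boxes differ by locally constant vectors. These differences define classes $e_1,\dots,e_d\in H$, and $\tau(e_i)$ is the $i$th coordinate function. Their span is $F$-invariant because $f$ is affine, and they satisfy \eqref{cup} by \eqref{det}.

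Finally, suppose $f$ is affine and $A$ has no periods. Use the action constructed above from an invariant subspace $V$, and let $P$ be as in Proposition \ref{tiling}. The map $L$ is expanding by Lemma \ref{weights}. If $P(z)$ and $P(z')$ agree on a large ball about $0$, then $z$ and $z'$ lie in a small local stable set. So do $fz$ and $fz'$, and hence $P(fz)$ and $P(fz')$ agree on the unit ball. Since $f(z+v)=f(z)+Lv$, this says that $P(fz)$ is locally determined by $LP(z)$. If $z$ has period $j$ under $f$, then $P(z)$ is pseudo-self-affine with expansion $L^j$. Solomyak's theorem \cite{So2} completes the proof.
\end{proof}

We conclude with two examples. The first relates Theorem \ref{thm5} to the codimension one case.

\begin{example}
Let $A$ be an orientable codimension one attractor in the sense of \cite{CH}, with $d\geqslant2$. By \cite{CH} it is a tiling space. By Plykin's description \cite{P}, $H^1(A;\Z)=H^1(\TT^{d+1};\Z)$, and $F$ is a hyperbolic unimodular matrix with exactly one contracting eigenvalue. Each non-constant monic integer factor of its characteristic polynomial has constant term $\pm1$, and so must have this eigenvalue as a root. The polynomial is therefore irreducible, and $F$ is semisimple. Thus the projection tiling spaces by which $A$ is described in \cite{CH} are homeomorphic to spaces of self-affine tilings.
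\end{example}

\begin{example}\label{jordan}
An attractor can fibre over a torus without its dynamics being affine. Let $K$ be a wedge of two circles $a,b$, with the self-map
$$a\mapsto aaab,\qquad b\mapsto abbb.$$
By \cite{W}, its inverse limit is the attractor of an embedding $f_0\colon N_0\to\operatorname{int}N_0$ of a handlebody $N_0\simeq K$. Let $x,w\in H^1(K;\Z)$ take the values $(1,1)$ and $(1,-1)$ on $(a,b)$. They are eigenvectors with eigenvalues $4$ and $2$. Represent $w$ by a smooth map $w\colon N_0\to\R/\Z$, and define a self-embedding of $N_0\times\R/\Z\times D^2$ by
$$f(s,y,\zeta)=\big(f_0(s),\ 2y+w(s),\ \tfrac14\zeta+\tfrac12e^{2\pi iy}\big).$$
This is a skew product over $f_0$ whose fibre maps are Smale solenoid maps. Its attractor $A$ is an orientable expanding attractor of dimension two.

The space $H^1(A;\R)$ has basis $x,w,y$, with
$$Fx=4x,\qquad Fw=2w,\qquad Fy=2y+w.$$
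The classes $x$ and $y$ define a Cantor bundle $A\to\TT^2$, so $C(x\cup y)\neq0$. Since $x\cup w=0$, the class $x\cup y$ has eigenvalue $8$, and so $\lambda=8$. The class $w\cup y$ has eigenvalue $4$, whence $C(w\cup y)=0$. The only $F$-invariant planes are those spanned by $x,w$ and by $w,y$. Neither satisfies \eqref{cup}, so by Theorem \ref{thm5} the map $f$ is not affine on $A$.
\end{example}

\end{document}
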